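\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand\hat{\widehat}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\Th{\Theta}
\def\Ub{\boldsymbol U}
\def\MM{\boldsymbol M}
\def\kk{\boldsymbol k}
\def\eps{\varepsilon}
\DeclareMathOperator{\RE}{Re}

\title[A short proof of the dichotomy for $(MG)$]{A short proof of the well/ill-posedness dichotomy for the fractionally diffusive magneto-geostrophic equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
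Friedlander, Rusin and Vicol showed that the magneto-geostrophic equation with diffusion $(-\Delta)^\gamma$ is locally well-posed in Sobolev spaces when $\gamma>1/2$, and admits no Lipschitz solution map when $\gamma<1/2$. We give a short proof of this dichotomy. On the ill-posed side, the original argument builds unstable eigenfunctions by continued fractions and reaches the nonlinear equation by compactness. We replace both steps by one differential inequality for an explicit quadratic form. It is obtained by completing a square, and it holds along solutions of the nonlinear equation. The argument works for $H^1$ solutions, excludes H\"older dependence with any exponent above $1/2$, lowers the amplitude needed at $\gamma=1/2$, and extends to the unforced equation.
\end{abstract}

\subjclass[2020]{35Q35, 35R25, 76W05}
\keywords{Magneto-geostrophic equation, fractional diffusion, Hadamard ill-posedness, Chetaev function.}

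\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Convection in the Earth's liquid core maintains the geomagnetic field. In the model of Moffatt and Loper \cite{ML94,Moffatt08}, a balance of Coriolis, Lorentz, pressure and buoyancy forces determines the velocity $\Ub$ from the buoyancy $\Th$. What remains is an active scalar equation, called the magneto-geostrophic equation $(MG)$. We consider its fractionally diffusive version on $\TT^3=(\RR/2\pi\ZZ)^3$,
\begin{align}
\partial_t\Th+\Ub\cdot\nabla\Th+\kappa(-\Delta)^\gamma\Th=S,\qquad \Ub=\MM\Th, \label{eq:MG}
\end{align}
with $\kappa>0$, $\gamma\in(0,1)$ and a given source $S$. For $k_3\neq0$ the Fourier multiplier $\MM=(M_1,M_2,M_3)$ has the symbol
\begin{align}
\hat{\MM}(\kk)=\frac{1}{4\Omega^2k_3^2|\kk|^2+\mu^2k_2^4}
\begin{pmatrix}
2\Omega k_2k_3|\kk|^2-\mu k_1k_2^2k_3\\
-2\Omega k_1k_3|\kk|^2-\mu k_2^3k_3\\
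\mu k_2^2(k_1^2+k_2^2)
\end{pmatrix}, \label{eq:M}
\end{align}
and as in \cite{FRVsurvey} we set $\hat{\MM}(\kk)=0$ for $k_3=0$. Here $\Omega>0$ is the rotation rate, and $\mu=\beta^2/\eta>0$ is formed from the mean magnetic field $\beta$ and the magnetic diffusivity $\eta$. The velocity is divergence-free. The component $\hat M_3$ is non-negative, and it is of size $|\kk|$ when $k_1\approx k_2^2$ and $k_3\approx1$.

Friedlander and Vicol proved global well-posedness for $\gamma=1$ in \cite{FV11a}, and Lipschitz ill-posedness for $\kappa=0$ in \cite{FV11b}. Friedlander, Rusin and Vicol \cite{FRV12} located the transition at $\gamma=1/2$. For $\gamma>1/2$ they proved local well-posedness in $H^s$, $s>7/2-2\gamma$. For $\gamma<1/2$, and with the source that makes $\Th_0=a\sin(mx_3)$ stationary, they proved that \eqref{eq:MG} is Lipschitz $(X,Y)$ ill-posed for all Sobolev spaces $Y\subset X\subset W^{1,4}$ \cite[Theorem~4.7]{FRV12}. The second statement carries the difficulty of the dichotomy, and our main purpose is to simplify its proof.

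The proof in \cite{FRV12} has four steps. An eigenvalue of the linearized operator $L$ is found by solving a continued fraction equation, after Meshalkin and Sinai \cite{MS61}. The Fourier coefficients of the eigenfunction are then estimated. Uniqueness is invoked for the linearized evolution. Finally a compactness argument, as in \cite{Renardy09}, transfers a hypothetical Lipschitz bound from the nonlinear equation to the linear one. The other proofs of ill-posedness for $(MG)$ that we know of \cite{FV11b,FGSV12,FRVsurvey,FSW22} follow the same plan.

None of these steps is needed here. At a fixed horizontal frequency, $L$ is symmetric for the non-negative bilinear form $(\cdot,\cdot)_w$ whose Fourier weight is $\hat M_3$. For this reason the quadratic form $Q(\theta)=((L-\lambda)\theta,\theta)_w$ satisfies
\begin{align}
\frac{d}{dt}Q(\theta)\geq2\lambda Q(\theta)-\frac12(f,f)_w
\qquad\text{whenever}\qquad \partial_t\theta=L\theta+f. \label{eq:idea}
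\end{align}
We take $f$ to be the nonlinear term. A trigonometric polynomial with two vertical modes makes $Q$ positive with $\lambda$ as large as we please. For a perturbation of size $\eps$ the form $Q$ is of size $\eps^2$, while a Lipschitz bound would make $(f,f)_w$ of size $\eps^4$. Hence $Q$ would grow at least like $e^{2\lambda t}$, which contradicts that bound.

The steady state and the scaling $k_1\approx k_2^2$ are taken from \cite{FV11b,FRV12}, whose eigenvalue bounds also involve only the first two vertical modes. Proving instability with an indefinite quadratic form is the method of Lyapunov and Chetaev \cite{Chetaev61}. The computation behind \eqref{eq:idea} is of the kind used for logarithmic convexity \cite{AN67}, and growth was deduced from a trial function, without normal modes, by Laval, Mercier and Pellat \cite{LMP65}. Symmetry of the linearization is also familiar for stratified fluids. A recent instance is the work of Banihashemi, Mohammadkhani and Nguyen \cite{BMN26} on the porous media equation, where eigenfunctions are constructed by maximizing a Rayleigh quotient and nonlinear instability follows from Grenier's iteration. Our contribution is to notice that, with the weight $\hat M_3$, the classical inequality \eqref{eq:idea} yields the whole ill-posedness theorem.

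In Section~\ref{sec:well} we prove the well-posed half of the dichotomy, \cite[Theorem~3.1]{FRV12}. This is a standard contraction argument in the manner of Fujita and Kato \cite{FK64}. It uses only the size of $\hat{\MM}$, and no $L^p$ multiplier bounds.

In Section~\ref{sec:ill}, which is independent of Section~\ref{sec:well}, we prove the linear and nonlinear ill-posedness results \cite[Theorems~4.1 and~4.7]{FRV12}. The space $W^{1,4}$ is replaced by the larger space $H^1$, and the bad data are explicit. We also show that the source may be dropped.

In Section~\ref{sec:half} we obtain ill-posedness at $\gamma=1/2$ whenever $a>12\,\Omega\kappa$. This range strictly contains that of \cite[Theorem~5.2]{FRV12}. We do not revisit the results of \cite{FRV12} on global existence for small data or on data with thin Fourier support.

\section{Preliminaries}\label{sec:prelim}

We give $\TT^3$ total measure one, so that $|\hat f(\kk)|\leq\|f\|_{L^1}\leq\|f\|_{L^2}$. We write $\langle\kk\rangle=(1+|\kk|^2)^{1/2}$ and $\|f\|_{H^s}^2=\sum\langle\kk\rangle^{2s}|\hat f(\kk)|^2$, and we abbreviate $L^p(0,T;X)$ to $L^p_TX$. All we use about a Sobolev space $Y$ of data is that $\|\cdot\|_Y\leq C\|\cdot\|_{C^r}$ for some integer $r$.

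\begin{proposition}[\bf Size of the symbol]\label{prop:symbol}
For $i=1,2,3$ and $\kk\in\ZZ^3$ we have $|\hat M_i(\kk)|\leq|\kk|/\Omega$. Consequently
\begin{align}
\|\MM\theta\cdot\nabla\theta\|_{L^1}\leq C\|\theta\|_{H^1}^2. \label{eq:L1}
\end{align}
\end{proposition}

\begin{proof}
Let $|k_3|\geq1$. Each numerator in \eqref{eq:M} is at most $2\Omega|k_3||\kk|^3+\mu k_2^2|\kk|^2$ in modulus. The denominator is at least $4\Omega^2k_3^2|\kk|^2$, and also at least $4\Omega\mu|k_3||\kk|k_2^2$. Thus $|\hat M_i(\kk)|\leq|\kk|/(2\Omega)+|\kk|/(4\Omega)$. Plancherel's theorem and the Cauchy--Schwarz inequality give \eqref{eq:L1}.
\end{proof}

\begin{definition}[\bf Solutions]\label{def:solution}
A function $\Th\in L^\infty_TH^1$ is a solution of \eqref{eq:MG} with datum $\Th_{\rm in}$ if
\begin{align*}
\hat\Th(t,\kk)=\hat\Th_{\rm in}(\kk)+\int_0^t\Big(\hat S-\hat{\Ub\cdot\nabla\Th}-\kappa|\kk|^{2\gamma}\hat\Th\Big)(t',\kk)\,dt'
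\end{align*}
for all $\kk\in\ZZ^3$ and $t\in[0,T]$. Solutions in $L^\infty_TL^2$ of the linear equations below are defined in the same way.
\end{definition}

This is the weak formulation tested against exponentials. Every weak solution in these classes satisfies it after modification on a null set of times.

\section{The regime $1/2<\gamma<1$: well-posedness by contraction}\label{sec:well}

Let $Z_T=L^\infty_TH^s\cap L^2_TH^{s+\gamma}$, equipped with the sum of the two norms.

\begin{theorem}[\bf Local well-posedness]\label{thm:well}
Let $\gamma\in(1/2,1)$, $s>7/2-2\gamma$ and $S\in L^\infty(0,\infty;H^{s-\gamma})$. For every $\Th_{\rm in}\in H^s$ there is $T>0$ such that \eqref{eq:MG} has exactly one solution in $Z_T$ with this datum. On bounded subsets of $H^s$ the time $T$ is uniform and the map $\Th_{\rm in}\mapsto\Th\in Z_T$ is Lipschitz.
\end{theorem}

\begin{proof}
Choose $0<\delta\leq2\gamma-1$ with $s>7/2-2\gamma+\delta$. The exponents $p=2\gamma-1-\delta$ and $q=s-1$ are non-negative and $p+q>3/2$, so the H\"older and Sobolev inequalities give $\|uv\|_{L^2}\leq C\|u\|_{H^p}\|v\|_{H^q}$. Given $f$ and $g$, define $u$ and $v$ by $\hat u=\langle\kk\rangle|\hat f|$ and $\hat v=\langle\kk\rangle|\hat g|$, and let $J=(1-\Delta)^{(s-\gamma)/2}$. Proposition~\ref{prop:symbol} and the inequality $\langle\kk+\kk'\rangle^{s-\gamma}\leq C\langle\kk\rangle^{s-\gamma}+C\langle\kk'\rangle^{s-\gamma}$ yield
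\begin{align}
\|\MM f\cdot\nabla g\|_{H^{s-\gamma}}&\leq C\|v\,Ju\|_{L^2}+C\|u\,Jv\|_{L^2}\notag\\
&\leq C\|f\|_{H^{s+\gamma-\delta}}\|g\|_{H^s}+C\|f\|_{H^s}\|g\|_{H^{s+\gamma-\delta}}. \label{eq:product}
\end{align}
Since $\delta<\gamma$, interpolation and H\"older's inequality in time give
\begin{align}
\|f\|_{L^2_TH^{s+\gamma-\delta}}\leq T^{\delta/(2\gamma)}\|f\|_{Z_T}. \label{eq:interp}
\end{align}
The equation $\partial_th+\kappa(-\Delta)^\gamma h=F$ is solved mode by mode, and for $\kk\neq0$ we have $\partial_t|\hat h|^2+\kappa|\kk|^{2\gamma}|\hat h|^2\leq\kappa^{-1}|\kk|^{-2\gamma}|\hat F|^2$. Summing with the weights $\langle\kk\rangle^{2s}$, and integrating the zero mode directly, we find for $T\leq1$
\begin{align}
\|h\|_{Z_T}\leq C\|h(0)\|_{H^s}+C\|F\|_{L^2_TH^{s-\gamma}}. \label{eq:heat}
\end{align}

Now let $h$ be the solution with datum $\Th_{\rm in}$ and $F=S$. Let $B(f,g)$ be the solution with datum $0$ and $F=-\MM f\cdot\nabla g$. Then \eqref{eq:MG} reads $\Th=h+B(\Th,\Th)$, and \eqref{eq:product}--\eqref{eq:heat} show that
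\begin{align}
\|B(f,g)\|_{Z_T}\leq C_1T^{\delta/(2\gamma)}\|f\|_{Z_T}\|g\|_{Z_T}. \label{eq:B}
\end{align}
Take $R>\|h\|_{Z_1}$, and $T\leq1$ with $8C_1RT^{\delta/(2\gamma)}\leq1$. The map $\Th\mapsto h+B(\Th,\Th)$ preserves the closed ball of radius $2R$ in $Z_T$ and has Lipschitz constant at most $1/2$ there. Its fixed point is a solution. It is a $2$-Lipschitz function of $h$, hence by \eqref{eq:heat} a Lipschitz function of $\Th_{\rm in}$. Finally, two solutions in $Z_T$ with the same datum satisfy $\Th-\Th'=B(\Th-\Th',\Th)+B(\Th',\Th-\Th')$. By \eqref{eq:B} they agree on an interval whose length depends only on their norms in $Z_T$, and finitely many such intervals cover $[0,T]$.
\end{proof}

\section{The regime $0<\gamma<1/2$: ill-posedness by completing a square}\label{sec:ill}

Fix any $a>0$ and any integer $m\geq1$, and let
\begin{align}
\Th_0=a\sin(mx_3),\qquad S=\kappa am^{2\gamma}\sin(mx_3). \label{eq:steady}
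\end{align}
Since $\hat{\MM}(0,0,k_3)=0$, we have $\MM\Th_0=0$, and $\Th_0$ is a steady solution of \eqref{eq:MG}. If $\Th$ is another solution, then $\theta=\Th-\Th_0$ satisfies
\begin{align}
\partial_t\theta=L\theta+f,\qquad L\theta=-am\cos(mx_3)M_3\theta-\kappa(-\Delta)^\gamma\theta, \label{eq:pert}
\end{align}
with $f=-\MM\theta\cdot\nabla\theta$. We prove one estimate for \eqref{eq:pert} with a general $f$, and read off both the linear and the nonlinear theorem from it. The positive constants $c$ and $C$ depend only on $a,m,\kappa,\gamma,\mu,\Omega$ and the function spaces.

\subsection{The linearized equation in $L^2$}\label{sec:linear}

\begin{theorem}[\bf Linear ill-posedness]\label{thm:linear}
Let $\gamma\in(0,1/2)$, let $Y\subset L^2$ be a Sobolev space, and let $T,K>0$. There is a trigonometric polynomial $\psi$ such that every solution $\theta\in L^\infty_TL^2$ of $\partial_t\theta=L\theta$ with $\theta(0)=\psi$ satisfies $\|\theta\|_{L^\infty_TL^2}>K\|\psi\|_Y$.
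\end{theorem}

For an integer $j\geq1$ we look only at the vertical line of frequencies
\begin{align*}
\kk_n=(N,j,n),\quad n\in\ZZ,\qquad\text{where}\quad N=\Big\lceil\frac{\mu j^2}{\sqrt8\,\Omega m}\Big\rceil.
\end{align*}
The choice $N=j^2$ would do equally well in this section; the constant is chosen for Section~\ref{sec:half}. Write
\begin{align*}
u_n=\hat u(\kk_n),\qquad d_n=\kappa|\kk_n|^{2\gamma},\qquad w_n=\hat M_3(\kk_n).
\end{align*}
Thus $w_0=0$, and for $n\neq0$
\begin{align}
0<w_n=\frac{\mu j^2(N^2+j^2)}{4\Omega^2n^2(N^2+j^2+n^2)+\mu^2j^4}\leq\frac{\mu j^2}{4\Omega^2n^2},
\qquad\text{so that}\qquad W:=\sum_nw_n\leq Cj^2. \label{eq:w}
\end{align}
In this notation
\begin{align}
(Lu)_n=-\frac{am}{2}\big(w_{n-m}u_{n-m}+w_{n+m}u_{n+m}\big)-d_nu_n. \label{eq:Ln}
\end{align}
Define the non-negative symmetric form
\begin{align*}
(u,v)_w=\RE\sum_nw_nu_n\overline{v_n}.
\end{align*}
For fixed $j$ we have $w_n=O(n^{-4})$ and, since $\gamma\leq1/2$, $d_n=O(|n|)$ as $|n|\to\infty$. The series therefore converges absolutely when $u_n,v_n=O(|n|)$. This covers all functions in $L^1$ and all $Lu$ with $u\in L^2$. By \eqref{eq:Ln}, for $u,v\in L^2$,
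\begin{align}
(Lu,v)_w=-\frac{am}{2}\RE\sum_nw_nw_{n+m}\big(u_n\overline{v_{n+m}}+u_{n+m}\overline{v_n}\big)-\RE\sum_nw_nd_nu_n\overline{v_n}. \label{eq:sym}
\end{align}
The right side is \emph{symmetric} in $u$ and $v$.

\begin{lemma}\label{lem:square}
Let $\lambda>0$ and $Q(u)=((L-\lambda)u,u)_w$. If $\theta\in L^\infty_TL^2$ solves \eqref{eq:pert} with $f\in L^\infty_TL^1$, then
\begin{align}
Q(\theta(0))\leq amW^2e^{-2\lambda T}\|\theta\|_{L^\infty_TL^2}^2+\frac{W}{4\lambda}\|f\|_{L^\infty_TL^1}^2. \label{eq:square}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:square}]
Each $\theta_n$ is continuous and bounded by $\|\theta\|_{L^\infty_TL^2}$ on $[0,T]$, and by \eqref{eq:Ln} its derivative is $O(|n|)$ uniformly in time. The coefficients of the series for $Q$ are $O(|n|^{-3})$. Hence $Q(\theta)$ is Lipschitz in time and may be differentiated term by term. Put $g=(L-\lambda)\theta$, so that $\partial_t\theta=\lambda\theta+g+f$. By the symmetry of \eqref{eq:sym}, for almost every $t$,
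\begin{align*}
\frac{d}{dt}Q(\theta)=2(g,\partial_t\theta)_w
&=2\lambda Q(\theta)+2\big(g+\tfrac12f,\,g+\tfrac12f\big)_w-\tfrac12(f,f)_w\\
&\geq2\lambda Q(\theta)-\tfrac12W\|f\|_{L^1}^2.
\end{align*}
Multiplying by $e^{-2\lambda t}$ and integrating, we obtain
\begin{align*}
Q(\theta(0))\leq e^{-2\lambda T}Q(\theta(T))+\frac{W}{4\lambda}\|f\|_{L^\infty_TL^1}^2.
\end{align*}
It remains to note that $Q(u)\leq amW^2\sup_n|u_n|^2$, by \eqref{eq:sym}.
\end{proof}

To make the left side of \eqref{eq:square} positive we choose
\begin{align}
\psi^{(j)}&=2\sin(Nx_1+jx_2)\left(\frac{\sin(2mx_3)}{\sqrt{w_{2m}}}-\frac{\sin(mx_3)}{\sqrt{w_m}}\right), \label{eq:psi}\\
\lambda&=\frac{am}{4}\sqrt{w_mw_{2m}}-\frac{d_m+d_{2m}}{4}. \label{eq:lambda}
\end{align}

\begin{lemma}\label{lem:data}
Let $\gamma\in(0,1/2)$. For all large $j$ we have $Q(\psi^{(j)})=\lambda\geq cj^2$, and $\|\psi^{(j)}\|_{C^r}\leq C_rj^{2r}$ for every integer $r\geq0$.
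\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:data}]
The only non-zero coefficients of $\psi=\psi^{(j)}$ on our line are $\psi_{\pm m}=\pm\frac12w_m^{-1/2}$ and $\psi_{\pm2m}=\mp\frac12w_{2m}^{-1/2}$. Since $w_n$ and $d_n$ are even in $n$, we have $(\psi,\psi)_w=1$, and \eqref{eq:sym} gives
\begin{align*}
(L\psi,\psi)_w=\frac{am}{2}\sqrt{w_mw_{2m}}-\frac{d_m+d_{2m}}{2}=2\lambda.
\end{align*}
Thus $Q(\psi)=\lambda$. As $j\to\infty$ we have $\mu j^2/N\to\sqrt8\,\Omega m$, so \eqref{eq:w} gives
\begin{align}
\frac{w_m}{N}\to\frac{\sqrt8}{12\,\Omega m},\qquad \frac{w_{2m}}{N}\to\frac{\sqrt8}{24\,\Omega m},\qquad
\frac{am\sqrt{w_mw_{2m}}}{4N}\to\frac{a}{24\,\Omega}. \label{eq:limits}
\end{align}
On the other hand $d_m$ and $d_{2m}$ are asymptotic to $\kappa N^{2\gamma}=o(N)$. Therefore $\lambda/N\to a/(24\,\Omega)>0$. Finally, the amplitudes in \eqref{eq:psi} are bounded, by \eqref{eq:limits}, and the frequencies are $O(j^2)$. This gives the $C^r$ bound.
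\end{proof}

We insert Lemma~\ref{lem:data} and $W\leq Cj^2$ into \eqref{eq:square}, and divide by $\lambda$. For large $j$ and any $\eps>0$, every solution of \eqref{eq:pert} with $\theta(0)=\eps\psi^{(j)}$ then obeys
\begin{align}
\eps^2\leq Cj^2e^{-cj^2T}\|\theta\|_{L^\infty_TL^2}^2+Cj^{-2}\|f\|_{L^\infty_TL^1}^2. \label{eq:main}
\end{align}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Take $\eps=1$ and $f=0$ in \eqref{eq:main}. Then $\|\theta\|_{L^\infty_TL^2}^2\geq e^{cj^2T}/(Cj^2)$, while $\|\psi^{(j)}\|_Y$ grows at most polynomially in $j$. So $\psi=\psi^{(j)}$ has the required property for large $j$.
\end{proof}

\subsection{The nonlinear equation in Sobolev spaces}\label{sec:nonlinear}

We use the notion of well-posedness of \cite[Definition~4.4]{FRV12}, which goes back to \cite{GN11}. There $X$ is required to embed in $W^{1,4}$. We only ask that it embed in $H^1$.

\begin{definition}[\bf Lipschitz well-posedness]\label{def:well}
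Let $Y\subset X\subset H^1$ be Sobolev spaces, and fix $S$. We call \eqref{eq:MG} locally Lipschitz $(X,Y)$ well-posed if there are continuous functions $T,K\colon[0,\infty)^2\to(0,\infty)$ with the following property. Any two data $\Th_{\rm in},\Th'_{\rm in}\in Y$ give rise to unique solutions $\Th,\Th'\in L^\infty_TX$, and
\begin{align*}
\|\Th-\Th'\|_{L^\infty_TX}\leq K\|\Th_{\rm in}-\Th'_{\rm in}\|_Y,
\end{align*}
where $T$ and $K$ are evaluated at $(\|\Th_{\rm in}\|_Y,\|\Th'_{\rm in}\|_Y)$. Otherwise we call it locally Lipschitz $(X,Y)$ ill-posed.
\end{definition}

\begin{theorem}[\bf Nonlinear ill-posedness]\label{thm:main}
Let $\gamma\in(0,1/2)$, and let $\Th_0$ and $S$ be given by \eqref{eq:steady}. Then \eqref{eq:MG} is locally Lipschitz $(X,Y)$ ill-posed for all Sobolev spaces $Y\subset X\subset H^1$, and in particular whenever $X\subset W^{1,4}$.

More precisely, let $T>0$. For all sufficiently large $j$, every solution $\Th\in L^\infty_TH^1$ with datum $\Th_0+e^{-2j}\psi^{(j)}$ satisfies
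\begin{align}
\|\Th-\Th_0\|_{L^\infty_TH^1}>e^{-j}. \label{eq:lower}
\end{align}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\theta=\Th-\Th_0$ and $\eps=e^{-2j}$. If \eqref{eq:lower} fails, then $\|\theta\|_{L^\infty_TH^1}^2\leq\eps$, and by \eqref{eq:L1} the term $f=-\MM\theta\cdot\nabla\theta$ satisfies $\|f\|_{L^\infty_TL^1}\leq C\eps$. Dividing \eqref{eq:main} by $\eps^2$ we get
\begin{align*}
1\leq Cj^2e^{2j-cj^2T}+Cj^{-2},
\end{align*}
which is false for large $j$. This proves \eqref{eq:lower}.

Suppose now that the equation is $(X,Y)$ well-posed. By Lemma~\ref{lem:data} there is $r$ such that $\|e^{-2j}\psi^{(j)}\|_Y\leq Cj^{2r}e^{-2j}$. Our data are thus bounded in $Y$, so in Definition~\ref{def:well} one time $T$ and one constant $K$ serve for all of them. Comparing with the solution $\Th_0$, we get $\|\Th-\Th_0\|_{L^\infty_TH^1}\leq CKj^{2r}e^{-2j}$. This contradicts \eqref{eq:lower} for large $j$.
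\end{proof}

\begin{remark}
For the same reason, \eqref{eq:lower} rules out an estimate $\|\Th-\Th_0\|_{L^\infty_TH^1}\leq K\|\Th_{\rm in}-\Th_0\|_Y^\alpha$ near $\Th_0$ for any $\alpha>1/2$.
\end{remark}

\begin{remark}
In the physical model $\Th$ has zero vertical mean. Our data are odd in $x_3$, so they meet this constraint. Since $w_0=0$, the equation is never used at frequencies with $k_3=0$. The proof is therefore unchanged if \eqref{eq:MG} is projected onto functions of zero vertical mean.
\end{remark}

\subsection{The unforced equation}\label{sec:unforced}

The proof of the dichotomy is now complete. Since it involves no eigenfunctions, it also allows the background to vary in time.

\begin{theorem}[\bf Ill-posedness without a source]\label{thm:unforced}
Theorem~\ref{thm:main} remains true for $S=0$, with $\Th_0$ in \eqref{eq:lower} replaced by the solution $a(t)\sin(mx_3)$, where $a(t)=a\exp(-\kappa m^{2\gamma}t)$.
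\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:unforced}]
The difference $\theta=\Th-a(t)\sin(mx_3)$ solves \eqref{eq:pert} with the operator $L(t)$ in which $a(t)$ replaces $a$. By \eqref{eq:sym} and the Cauchy--Schwarz inequality,
\begin{align*}
|(L'(t)u,u)_w|\leq m|a'(t)|\sum_nw_n^2|u_n|^2\leq\kappa am^{1+2\gamma}W\,(u,u)_w.
\end{align*}
Let $\lambda$ be given by \eqref{eq:lambda}. Since $W\leq C\lambda$ for large $j$, there is $\tau\in(0,T]$, independent of $j$, with $\kappa am^{1+2\gamma}W\leq\lambda/(2\tau)$. On $[0,\tau]$ set
\begin{align*}
\ell(t)=\lambda\Big(1-\frac{t}{2\tau}\Big)\geq\frac\lambda2,\qquad E(t)=\big((L(t)-\ell(t))\theta,\theta\big)_w.
\end{align*}
We differentiate $E$ as in Lemma~\ref{lem:square}. The only new term is $((L'-\ell')\theta,\theta)_w$, and it is non-negative by the choice of $\tau$. Hence $E'\geq2\ell E-\frac12W\|f\|_{L^1}^2$. The integrating factor $\exp(-2\int_0^t\ell)$ is at most $e^{-\lambda t}$, so
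\begin{align*}
Q(\theta(0))=E(0)\leq amW^2e^{-\lambda\tau}\|\theta\|_{L^\infty_\tau L^2}^2+\frac{W}{2\lambda}\|f\|_{L^\infty_\tau L^1}^2.
\end{align*}
This gives \eqref{eq:main} with $\tau$ in place of $T$, and the proof of Theorem~\ref{thm:main} applies.
\end{proof}

\section{The regime $\gamma=1/2$: ill-posedness above an explicit amplitude}\label{sec:half}

When $\gamma=1/2$ the two terms in \eqref{eq:lambda} have the same order, and the amplitude $a$ decides the sign of $\lambda$.

\begin{theorem}[\bf Ill-posedness for large amplitude]\label{thm:half}
Let $\gamma=1/2$ and $a>12\,\Omega\kappa$. Then the conclusions of Theorems~\ref{thm:linear}, \ref{thm:main} and~\ref{thm:unforced} hold for every integer $m\geq1$.
\end{theorem}

\begin{proof}
In Section~\ref{sec:ill} the strict inequality $\gamma<1/2$ served only to show that $\lambda/N$ has a positive limit. For $\gamma=1/2$ both $d_m/N$ and $d_{2m}/N$ tend to $\kappa$, so \eqref{eq:lambda} and \eqref{eq:limits} give $\lambda/N\to(a-12\,\Omega\kappa)/(24\,\Omega)>0$.
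\end{proof}

\begin{remark}
The hypothesis of \cite[Theorem~5.2]{FRV12} is $\kappa<a\mu m/(32\,\Omega^2m^2+2\mu^2)$. Since $32\,\Omega^2m^2+2\mu^2\geq16\,\Omega m\mu$, it implies $a>16\,\Omega\kappa$, and so Theorem~\ref{thm:half} applies. We do not claim that the constant $12$ is optimal. Ill-posedness is meant in the sense of Definition~\ref{def:well}. Like the argument of \cite{FRV12}, ours shows that existence on a uniform time interval and a Lipschitz bound cannot both hold, and it does not construct the perturbed solutions.
\end{remark}

\end{document}
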